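# How Many Choices Does It Take to Test the Allais Paradox?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echenique and Tserenjigmid (2026) show that a "strong" paired choice test of expected utility is valid under very general noise. Their test does not survive aggregation across subjects. We determine how many binary choices per subject are needed to tell whether a population obeys expected utility when both preferences and noise are heterogeneous. If the choice probabilities of expected utility agents depend only on the difference between the two lotteries, the answer is two. If the scale of the noise is an unknown continuous function of the two lotteries, the answer is four. If noise is unrestricted, no fixed number suffices: a population in which everyone has a common ratio preference can produce exactly the data of an expected utility population. A random number $N$ of choices restores testability. An exactly unbiased test that detects every violation and satisfies $\Pr(N>n)\le e^{-\omega(n)}$ exists if and only if $\sum_n\sqrt{\omega(n)}\,n^{-3/2}<\infty$.

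## 1. Introduction

Does the Allais (1953) paradox reflect preferences or noise? Consider a choice between a sure payment $A$ and a lottery $B$, and a second choice between $C$ and $D$, obtained by scaling down the winning probabilities. Expected utility requires that $A$ be preferred to $B$ exactly when $C$ is preferred to $D$. Subjects often choose $A$ and $D$, a pattern known as the **common ratio effect**.

McGranaghan, Nielsen, O'Donoghue, Somerville and Sprenger (2024) (MNOSS) stress that noise alone can generate this pattern, and they propose using valuations instead of choices. Echenique and Tserenjigmid (2026) (ET) reply that valuation tests have biases of their own. They recommend the **strong paired choice test**, which asks whether the probabilities of choosing $A$ and $C$ lie on the same side of $1/2$. It is valid for any agent who picks her preferred lottery more often than not.

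The strong test is a statement about one agent's choice probabilities, while an experiment records a few choices from each of many agents. The difference matters. Suppose that all agents are logit expected utility maximizers and that the probabilities are scaled by one half. Two thirds of the agents choose $A$ and $C$ with probabilities $4/5$ and $2/3$. The others do so with probabilities $1/82$ and $1/10$. The aggregate frequencies are then about $0.54$ and $0.48$, and the strong test reports a common ratio effect.

So the question behind the debate remains. Is there an experiment that separates violations of expected utility from noise and heterogeneity together, and how much must it ask of each subject? Table 1 gives our answer. No entry places a parametric restriction on preferences or on their distribution.

| Model of noise | Not enough | Enough | Result |
|---|---|---|---|
| Translation invariant for expected utility agents | 1 choice | 2 choices | Theorem 1 |
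| Unknown continuous scale | 3 choices | 4 choices | Theorem 2 |
| Unrestricted | Any fixed number | A random number | Theorems 3 and 4 |

*Table 1. Choices per subject needed to test expected utility.*

The negative entries hold in a strong form. In each row we construct two populations that produce identical data on all pairs of lotteries. Everyone obeys expected utility in one of them, and nobody does in the other.

The last row is ET's weak expected utility model. There we construct an experiment that turns each subject's answers into one coin toss. The coin is exactly fair for every expected utility subject, whatever her risk attitude and her noise. It favors heads for every other subject. We also characterize how quickly such an experiment can end. For example, a tail $\Pr(N>n)$ of order $\exp(-n/\log^a n)$ is attainable if and only if $a>2$. The impossibility below this threshold extends to valuations. Finally, the construction yields an estimator of the prevalence of the common ratio effect to which expected utility subjects contribute no bias (Theorem 5).

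*Related literature.* The aggregation problem is well known; see Ballinger and Wilcox (1997), Wilcox (2008), and MNOSS. The closest recent papers derive restrictions that survive it. O'Donoghue, Sprenger, Sung and Wincelberg (2026) obtain attainable sets for choice and valuation frequencies, and find that these sets are large. Si (2026) characterizes the aggregate choices of heterogeneous noisy agents on a finite set of options. Lin (2020) shows that aggregate choice can agree with random expected utility although no individual obeys expected utility. We ask what data rule out every such confusion. Repeated questions have long been used to control for noise (Camerer, 1989; Birnbaum and Bahra, 2012; Loomes and Pogrebna, 2014). Theorem 1 is an elementary formalization of that idea. Theorem 2 builds on the local utility functions of Machina (1982).

Our results on random length belong to the theory of Bernoulli factories, which use tosses of a $p$-coin to simulate an $f(p)$-coin. Keane and O'Brien (1994) characterize the functions that can be simulated. The existence of an exact test, with no control of its length, can be deduced from their theorem. Nacu and Peres (2005) show that exponential tails force $f$ to be analytic, and Holtz, Nazarov and Peres (2011) treat polynomial tails. Our problem needs a nonconstant $f$ that is constant on an interval, and Theorem 4 finds the exact threshold for such functions. It is an analogue of the quasi-analyticity theorems of Denjoy, Carleman and Beurling (see Koosis, 1988). McCormack (2025) studies the existence of unbiased tests with a fixed multinomial sample. Jin (2008) and Lee and Valiant (2021) study related problems of estimating a proportion, the former by Fourier methods.

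## 2. Preliminaries

The set of prizes $X\subset\mathbf R_+$ consists of $0$ and $d\ge2$ positive amounts. We identify a lottery with the vector $\ell\in\mathbf R^d$ of the probabilities of the positive prizes. The set of lotteries is $\Delta$, and its interior is $\Delta^\circ$. A **utility vector** $u\in\mathbf R^d$ lists the values of a strictly increasing function with $u(0)=0$, so expected utility is $u\cdot\ell$.

The lottery $(x,p)$ pays $x$ with probability $p$ and nothing otherwise. For prizes $0<x<y$ and $p,r\in(0,1)$, let
$$A=(x,1),\qquad B=(y,p),\qquad C=(x,r),\qquad D=(y,rp).$$

### 2.1. Subjects

A **problem** is an ordered pair $q=(\ell,\ell')$ of distinct lotteries. A stochastic choice function gives the probability $\rho(\ell,\ell')=1-\rho(\ell',\ell)$ that the first is chosen. We code an answer as $+1$ if the first lottery is chosen and $-1$ otherwise. Its mean is
$$g(q)=2\rho(q)-1,$$
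and we describe an agent by either $\rho$ or $g$.

A **subject** is a stochastic choice function for which there is a continuous $V:\Delta\to\mathbf R$, strictly increasing in first-order stochastic dominance, such that
$$\rho(\ell,\ell')\ge\tfrac12\iff V(\ell)\ge V(\ell').\tag{1}$$
Her preference $\succsim$ is the order represented by $V$. She is an **EU subject** if $\succsim$ has an expected utility representation, and a **violator** otherwise. Following MNOSS, she has a **common ratio preference** if $A\sim B$ implies $D\succ C$ for all $x,y,p,r$ as above. Such a subject is a violator, because $A\sim B$ for some $p$.

### 2.2. Populations and data

A **population** is a probability space of subjects, with choice probabilities jointly measurable in the subject and the problem. We write $\mathbf E$ for the population average. In an **EU population**, almost every member is an EU subject.

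Throughout, a subject's answers are independent draws from her choice probabilities. The probability of the answers $a_1,\dots,a_n$ to the problems $q_1,\dots,q_n$ is therefore $\mathbf E\prod_j\frac12(1+a_jg(q_j))$. Two populations are **$k$-equivalent** if they have the same moments
$$\mathbf E[g(q_1)\cdots g(q_n)]\qquad\text{for all }n\le k\text{ and all problems }q_1,\dots,q_n.$$
This holds exactly when they generate the same distribution of data in every experiment that poses at most $k$ problems to each subject. The problems may be repeated, randomized, or chosen adaptively, and the number of subjects is unlimited.

We say that **$k$ choices suffice** for a class of populations if no EU population in the class is $k$-equivalent to a population in the class with a positive share of violators.

## 3. Tests with a fixed number of choices

### 3.1. Translation invariant noise

Two problems are **translates** if they have the same difference $\ell-\ell'$. The two problems in the common consequence effect are an example. A stochastic choice function is **translation invariant** if it takes equal values on translates. This holds for expected utility with i.i.d. additive errors (iAREU), for the random expected utility model of Gul and Pesendorfer (2006), and for models that combine both kinds of shock.

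Let $s(q,q')$ be the probability that a randomly drawn subject gives answers of opposite signs to $q$ and $q'$. Since $s(q,q')=\frac12(1-\mathbf E[g(q)g(q')])$, two choices per subject reveal
$$J(q,q'):=4s(q,q')-2s(q,q)-2s(q',q')=\mathbf E\big[(g(q)-g(q'))^2\big].$$
This vanishes on translates whenever all agents are translation invariant, however much they differ from each other.

**Theorem 1.**

1. *In any population with a positive share of violators, $J(q,q')>0$ for some translates $q,q'$.*
2. *Let $r=1/m$ for an integer $m$, and put $\ell_j=(1-j/m)A+(j/m)B$. The problems $q_j=(\ell_{j-1},\ell_j)$ are translates of $(C,D)$, and*
$$\sum_{j=1}^mJ\big(q_j,(C,D)\big)\ \ge\ \mathbf E\big[g(C,D)^2\,\mathbf 1\{A\succsim B,\ D\succ C\}\big].$$
3. *For the class of populations whose EU subjects are translation invariant, two choices suffice and one does not.*

All proofs are in Section 6.

### 3.2. Noise with an unknown continuous scale

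Translation invariance fails if, for example, a subject is more careful when one of the lotteries is nearly certain. To allow for such effects, consider the weak utility representation used by ET (see also He and Natenzon, 2024):
$$\rho(\ell,\ell')=F\big(G(\ell,\ell')\,[V(\ell)-V(\ell')]\big).\tag{2}$$
Here $F$ is a strictly increasing distribution function with $F(-x)=1-F(x)$, and $G$ is positive and symmetric. The Fechnerian model is the case $G\equiv1$.

A subject is **regular** if she has such a representation in which

- $F$ has a positive derivative at $0$;
- $G$ is continuous on $\Delta^\circ\times\Delta^\circ$, including the diagonal;
- $V$ is locally Lipschitz on $\Delta^\circ$.

The last condition allows kinks, and it allows probability weighting with infinite slope at $0$ and $1$. A population is **regular** if its members are regular and, for each compact $K\subset\Delta^\circ$, we have $|g(\ell,\ell')|\le\Lambda_K\|\ell-\ell'\|$ on $K\times K$, where $\Lambda_K$ depends on the subject and $\mathbf E\Lambda_K^4<\infty$. The moment condition is automatic for finitely many regular types. All of $F$, $G$ and $V$ are unknown, and all may vary across subjects.

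Fix any basis $z_1,\dots,z_d$ of $\mathbf R^d$. For interior lotteries and small $t>0$, define
$$H^{ij}_t(\ell,\ell')=g(\ell+tz_i,\ell)\,g(\ell'+tz_j,\ell')-g(\ell+tz_j,\ell)\,g(\ell'+tz_i,\ell').$$
The square of $H^{ij}_t$ has degree four in $g$, so four choices per subject reveal its population average.

**Theorem 2.** *For regular populations, four choices suffice and three do not. More precisely:*

1. *For each compact $K\subset\Delta^\circ$ the limit*
$$\Theta_K=\lim_{t\downarrow0}\ t^{-4}\sum_{i<j}\int_K\int_K\mathbf E\big[H^{ij}_t(\ell,\ell')^2\big]\,d\ell\,d\ell'$$
*exists. The population is an EU population if and only if $\Theta_K=0$ for every $K$.*
2. *There are two $3$-equivalent populations, each with four regular Fechnerian types, such that the first consists of EU subjects and the second of violators.*

The idea is that choices between lotteries near $\ell$ reveal the gradient of $V$ at $\ell$, multiplied by an unknown scale. Expected utility says that the gradients at different lotteries are parallel. The determinant $H_t^{ij}$ checks this without knowledge of the scales. Squaring it prevents opposite violations from canceling across subjects. The number four does not depend on the number of prizes.

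### 3.3. Unrestricted noise

Regularity excludes subjects who remain accurate as two lotteries approach each other. Condition (1) allows them, and this changes the answer.

**Theorem 3.** *Let $k$ be any positive integer.*

1. *There are two $k$-equivalent finite populations such that every member of the first is an EU subject and every member of the second has a common ratio preference.*
2. *Every subject belongs, with positive weight, to a finite population that is $k$-equivalent to an EU population.*

**Remark 1.** The subjects in the first statement meet every requirement of regularity except continuity of $G$ at the diagonal. The two populations are fixed before the experiment is designed, so no choice of lotteries can separate them.

## 4. Tests with a random number of choices

### 4.1. Exact tests

A **test** poses problems to a subject, possibly adaptively and using private randomization. It stops after an almost surely finite number $N$ of problems and reports a bounded score $T$. Write $\mathbf E_\rho T$ for the expected score of $\rho$. The test is **unbiased** if $\mathbf E_\rho T=0$ for every EU subject. It is **exact** if, in addition, $\mathbf E_\rho T>0$ for every violator. The mean score of an exact test is zero in EU populations and positive in all others.

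Let $\omega:\{1,2,\dots\}\to[0,\infty]$ be nondecreasing. A test **has tail $\omega$** if $\Pr_\rho(N>n)\le e^{-\omega(n)}$ for every $n\ge1$ and every stochastic choice function $\rho$. A test of bounded length has $\omega(n)=\infty$ for large $n$.

**Theorem 4.** *An exact test with tail $\omega$ exists if and only if*
$$\sum_{n=1}^\infty\frac{\sqrt{\omega(n)}}{n^{3/2}}<\infty.\tag{3}$$
*If (3) holds, the list of problems can be drawn before any answer is observed. If (3) fails, every unbiased test with tail $\omega$ has $\mathbf E_\rho T=0$ for every subject.*

The same threshold governs unbiasedness in the statistician's sense, even when the answers of different subjects are pooled in an arbitrary way.

**Corollary 1.** *Fix $\alpha\in(0,1)$. Suppose that $m\ge1$ subjects are drawn independently and questioned separately by a common procedure with tail $\omega$.*

1. *If (3) holds, there are a procedure and a rule that rejects with probability exactly $\alpha$ in every EU population. In every other population its rejection probability exceeds $\alpha$, and tends to one as $m\to\infty$.*
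2. *If (3) fails, a rule that rejects with probability at most $\alpha$ in every EU population, and at least $\alpha$ in every other, rejects with probability $\alpha$ in all populations.*

**Remark 2.** The impossibility rests on Lemma 3 below, which applies to questions of any format. In particular, suppose that a test uses valuations and has mean zero whenever each valuation has the median predicted by an expected utility preference. If (3) fails, it has mean zero for everyone. An unbiased valuation test of bounded length therefore needs a further restriction on noise, such as the symmetry assumed by MNOSS.

### 4.2. The prevalence of the common ratio effect

Fix $A,B,C,D$. A subject **reverses** if $A\succ B$ and $D\succ C$. She **reverses with margin $\delta$** if $g(A,B)\ge\delta$ and $g(D,C)\ge\delta$. Let $\sigma$ and $\sigma_\delta$ be the population shares of these two groups.

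**Theorem 5.** *There is an absolute constant $M$ such that, for every $\delta\in(0,1/2]$, some test that poses only the $AB$ and $CD$ problems satisfies $|T|\le M$, $\mathbf E_\rho N\le M/\delta^2$, and*
$$\mathbf 1\{\rho\text{ reverses with margin }\delta\}\ \le\ \mathbf E_\rho T\ \le\ \mathbf 1\{\rho\text{ reverses}\}\tag{4}$$
*for every subject. Conversely, any test that satisfies (4) and $|T|\le M'$, whatever problems it poses, has $\mathbf E_\rho N\ge1/(12M'^2\delta^2)$ for some EU subject.*

The population mean of $T$ lies in $[\sigma_\delta,\sigma]$. If $\bar T$ is the average score of $m$ subjects, Hoeffding's inequality gives
$$\sigma\ \ge\ \bar T-M\sqrt{2\log(1/\alpha)/m}$$
with probability at least $1-\alpha$. This bound holds however many subjects are close to indifference. The expected number of choices per subject need not grow with $m$.

## 5. Implications

First, the two main models in the debate admit a common test. ET show that equality of the $AB$ and $CD$ frequencies follows from random expected utility but not from iAREU. Theorem 1 is valid under both, with arbitrary heterogeneity. For the lotteries of Kahneman and Tversky (1979), where $r=1/4$, it needs five problems in all and two answers from each subject.

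Second, one can let noise vary freely across subjects and continuously across problems, and still learn from four choices whether expected utility holds. This is an identification result. It relies on comparisons between nearby lotteries, so an implementation would need large samples.

Third, an analyst who assumes only that subjects usually pick what they prefer needs a different kind of design. An experiment of bounded length can refute expected utility in some populations, but it must miss others in which everyone is a violator. Randomizing the length removes the problem. The construction uses only the fact that a violation is witnessed by two strict comparisons, so it applies equally to present bias and to the common consequence effect.

These conclusions assume that a subject's choice probabilities are stable and that her answers are independent. We have not optimized the constants in Theorems 4 and 5, and we make no claim about the prevalence of the paradox in existing data.

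## 6. Proofs

### 6.1. Two preliminary facts

**Lemma 1.** *There is a countable list of pairs of problems of the form $q=(\ell,\ell')$, $q'=(\frac12\ell+\frac12\ell'',\frac12\ell'+\frac12\ell'')$ such that a subject is a violator if and only if $g(q)>0>g(q')$ for some pair on the list.*

*Proof.* List all such pairs in which $\ell,\ell',\ell''$ have rational coordinates. No EU subject satisfies the inequalities.

Herstein and Milnor (1953) show that a continuous weak order on $\Delta$ has an expected utility representation if $\ell\sim\ell'$ always implies $\frac12\ell+\frac12\ell''\sim\frac12\ell'+\frac12\ell''$. So for a violator there are $\ell\sim\ell'$ and $\ell''$ with $\frac12\ell+\frac12\ell''\prec\frac12\ell'+\frac12\ell''$. The lottery $\ell$ is not the best prize for sure, because it is indifferent to another lottery. Move $\ell$ slightly toward the best prize. Both preferences are now strict, and by continuity they remain strict at nearby rational lotteries. ∎

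In particular, the set of violators is measurable.

Next, let $Q(\ell)$ be the square of the probability that $\ell$ pays a positive prize. For a utility vector $u$ and $\eta>0$, the function
$$V(\ell)=u\cdot\ell+\eta Q(\ell)\tag{5}$$
is strictly increasing in stochastic dominance. Direct calculation gives
$$V(C)-V(D)=r\,[V(A)-V(B)]-\eta\,r(1-r)(1-p^2).\tag{6}$$
Hence (5) represents a common ratio preference.

### 6.2. Proof of Theorem 1

By Lemma 1, one pair $q,q'$ satisfies $g(q)>0>g(q')$ for a positive share of subjects. Write $q=(\ell,\ell')$ and $\bar\ell=\frac12\ell+\frac12\ell'$. Both $(\ell,\bar\ell)$ and $(\bar\ell,\ell')$ are translates of $q'$. A subject with $V(\ell)>V(\ell')$ has $g>0$ on at least one of them. So $J$ is positive between $q'$ and one of these two problems.

For the second statement, $\ell_{j-1}-\ell_j=(A-B)/m=C-D$. If $A\succsim B$, then $g(q_j)\ge0$ for some $j$. If also $g(C,D)<0$, then $(g(q_j)-g(C,D))^2\ge g(C,D)^2$. Sum over $j$ and take expectations.

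Two choices suffice by the first statement. That one does not is shown at the end of Section 6.3. ∎

### 6.3. Proof of Theorem 2

**Part 1.** Fix a regular subject. By Rademacher's theorem, $V$ is differentiable at almost every $\ell\in\Delta^\circ$. At such a point,
$$\frac{g(\ell+tz,\ell)}{t}\longrightarrow v(\ell)\cdot z,\qquad\text{where } v(\ell)=2F'(0)\,G(\ell,\ell)\,\nabla V(\ell).$$
For small $t$, all the lotteries in the definition of $\Theta_K$ lie in one compact set $K'\subset\Delta^\circ$. Hence $t^{-4}(H_t^{ij})^2$ is at most a constant times $\Lambda_{K'}^4$. By dominated convergence, $\Theta_K$ exists and equals $\mathbf E I_K$, where
$$I_K=\sum_{i<j}\int_K\int_K\big[(v(\ell)\cdot z_i)(v(\ell')\cdot z_j)-(v(\ell)\cdot z_j)(v(\ell')\cdot z_i)\big]^2\,d\ell\,d\ell'.$$
All the brackets vanish exactly when $\nabla V(\ell)$ and $\nabla V(\ell')$ are linearly dependent. Exhaust $\Delta^\circ$ by an increasing sequence of compact sets. It remains to show that a subject is an EU subject if and only if these gradients are dependent for almost every pair $(\ell,\ell')$.

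For an EU subject, $V$ is constant on the level sets of some $u\cdot\ell$. Its gradient is therefore a multiple of $u$ wherever it exists.

Conversely, suppose that the gradients are dependent almost everywhere. Since $V$ is locally Lipschitz and not constant, its gradient is nonzero on a set of positive measure. By Fubini's theorem there is $u\ne0$ such that $\nabla V(\ell)$ is a multiple of $u$ for almost every $\ell$. For each $z\perp u$, the weak derivative of $V$ in direction $z$ is zero. Thus $V$ is constant on segments in $\Delta^\circ$ with direction $z$. By convexity of $\Delta^\circ$, we have $V(\ell)=\psi(u\cdot\ell)$ there for some function $\psi$.

Let $z^*$ be the direction that moves probability from $0$ to the best prize. Since $V$ increases strictly along $z^*$, we have $u\cdot z^*\ne0$, and we may choose the sign of $u$ so that $u\cdot z^*>0$. Then $\psi$ is continuous and strictly increasing near each point of the open interval $u\cdot\Delta^\circ$, and hence on all of it. It is bounded, so it extends to a continuous, strictly increasing function on the closed interval. By continuity $V=\psi(u\cdot\ell)$ on $\Delta$, and the subject is an EU subject.

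**Part 2.** Take a utility vector $u$ and a vector $u'$ that is not a multiple of $u$. Define
$$V_{a,b}(\ell)=u\cdot\ell+a\,u'\cdot\ell+b\,(u\cdot\ell)^2,\qquad\text{so that}\qquad\nabla V_{a,b}(\ell)=(1+2b\,u\cdot\ell)\,u+a\,u'.$$
For $(a,b)$ near zero, the gradient is a utility vector at every $\ell$. So $V_{a,b}$ is strictly increasing in stochastic dominance. If $b=0$, it is linear. If $a=0$, it is an increasing function of $u\cdot\ell$. If $ab\ne0$, its gradients are not all parallel. Hence $V_{a,b}$ represents an expected utility preference exactly when $ab=0$.

In (2), take $G\equiv1$ and a common $F$ that is affine on an interval containing all the utility differences. Then $g$ is affine in $(a,b)$, so a product of at most three values of $g$ is a polynomial in $(a,b)$ of degree at most three. For small $\eta>0$, consider the uniform distributions on
$$\{(\pm\sqrt2\,\eta,0),\ (0,\pm\sqrt2\,\eta)\}\qquad\text{and on}\qquad\{-\eta,\eta\}^2.$$
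Under both, $a^2$ and $b^2$ have mean $\eta^2$, and every other monomial of degree one, two or three has mean zero. The two populations are therefore $3$-equivalent. The first consists of EU subjects and the second of violators. ∎

Similarly, the equal mixture of the violators $(\eta,\eta)$ and $(\eta,-\eta)$ is $1$-equivalent to the translation invariant EU subject $(\eta,0)$. This completes the proof of Theorem 1.

### 6.4. Proof of Theorem 3

For a problem $q=(\ell,\ell')$ and a function $V$, write
$$z(q)=\frac{\ell-\ell'}{\|\ell-\ell'\|},\qquad h_V(q)=\frac{V(\ell)-V(\ell')}{\|\ell-\ell'\|}.$$

**Step 1: a finite-dimensional space.** Let $m=k(d-1)+1$. Choose utility vectors $u_1,\dots,u_m$ of Euclidean norm $1/4$, any $d$ of which are linearly independent. Put $h_j(q)=u_j\cdot z(q)$. By compactness of the unit sphere, there is $\varepsilon\in(0,1/4)$ such that, for every $q$, at most $d-1$ indices satisfy $|h_j(q)|\le2\varepsilon$.

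Let $\zeta_j(q)\in[0,1]$ be a continuous function of $|h_j(q)|$ that equals $0$ when $|h_j(q)|\le\varepsilon$ and $1$ when $|h_j(q)|\ge2\varepsilon$. By the choice of $m$,
$$\text{for any }k\text{ problems, some }\zeta_j\text{ equals }1\text{ on all of them.}\tag{7}$$
For $R\subseteq\{1,\dots,m\}$ let $\zeta_R=\prod_{j\in R}\zeta_j$, with $\zeta_\emptyset=1$. Let $\mathcal H=\{h_1,\dots,h_m,h_Q\}$, and let $L$ be the linear span of the functions $\zeta_Rh$ with $h\in\mathcal H$. Every function in $L$ is bounded and changes sign when the two lotteries are swapped. Define the subspaces
$$L_j=\{c\,h_j+w:\ c\in\mathbf R,\ w\in L,\ w=0\text{ wherever }|h_j|\le\varepsilon\}.$$
Let $O_j$ be the nonempty open subset of $L_j$ obtained by requiring $|c-1|<1/2$ and $\sup|w|<\varepsilon/4$.

**Step 2: subjects in this space.** Let $g=c\,h_j+w\in O_j$, and let $\eta\ge0$ satisfy $\eta\sup|h_Q|<\varepsilon/4$. Put $V=c\,u_j\cdot\ell+\eta Q$. Then $g+\eta h_Q=h_V+w$, and this function is smaller than $1/2$ in absolute value. Where $|h_j|\le\varepsilon$, it equals $h_V$. Where $|h_j|\ge\varepsilon$, both it and $h_V$ have the strict sign of $h_j$. So $g+\eta h_Q$ is a subject with utility $V$. She is an EU subject when $\eta=0$. By (6), she has a common ratio preference when $\eta>0$.

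**Step 3: EU subjects span all the moments.** For $g\in L$, let $\Phi(g)$ be the family of products $g(q_1)\cdots g(q_n)$, indexed by all $0\le n\le k$ and all problems. The empty product is $1$. Since $L$ has finite dimension, $\Phi(L)$ spans a finite-dimensional space $\mathcal W$. We claim that $\Phi(O_1\cup\dots\cup O_m)$ spans $\mathcal W$.

Let $\lambda$ be a linear functional on $\mathcal W$ that vanishes on each $\Phi(O_j)$. The polynomial $\lambda\circ\Phi$ vanishes on an open subset of $L_j$, and hence on all of $L_j$. Take any $g\in L$, fix an expansion $g=\sum c_{R,h}\,\zeta_Rh$, and define
$$g^S=\sum c_{R,h}\,\zeta_{R\cup S}\,h\qquad\text{for }S\subseteq\{1,\dots,m\}.$$
Then $g^\emptyset=g$, and $g^S\in L_j$ whenever $j\in S$. Moreover,
$$\sum_S(-1)^{|S|}\,\Phi(g^S)=0.$$
To check the coordinate indexed by $q_1,\dots,q_n$, choose $j$ as in (7). The functions $g^S$ and $g^{S\cup\{j\}}$ agree on these problems, so the terms cancel in pairs. Applying $\lambda$ gives $\lambda(\Phi(g))=0$. Thus $\lambda=0$, which proves the claim.

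**Step 4: the two populations.** Choose $g_1,\dots,g_I\in O_1\cup\dots\cup O_m$ such that the $\Phi(g_i)$ form a basis of $\mathcal W$. Since $h_Q\in L$, we can write
$$\frac1I\sum_{i=1}^I\Phi(g_i+\eta h_Q)=\sum_{i=1}^I\mu_i(\eta)\,\Phi(g_i).\tag{8}$$
The coefficients are continuous in $\eta$ and equal $1/I$ at $\eta=0$, so they are positive for small $\eta>0$. The empty product shows that they sum to one. By Step 2, the right side of (8) lists the moments of an EU population, and the left side lists those of a population with common ratio preferences. This proves the first statement.

For the second, add the given subject $g^*$ to $\mathcal H$ and repeat the construction. For small $\eta>0$, the vector $\eta\,\Phi(g^*)+\frac{1-\eta}{I}\sum_i\Phi(g_i)$ has positive coordinates in the basis, and they sum to one. ∎

To verify Remark 1, take $F(x)=(1+x)/2$ on $[-1/2,1/2]$. For the subject in Step 2, set $G=1/\|\ell-\ell'\|$ where $|h_j|\le\varepsilon$, and $G=(h_V+w)/(V(\ell)-V(\ell'))$ where $|h_j|\ge\varepsilon$. The formulas agree on the overlap, so $G$ is positive and continuous off the diagonal.

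### 6.5. Proof of Theorem 4

**Lemma 2.** *Fix $b>1$ and let $n_k=\min\{n\ge1:\omega(n)\ge b^k\}$, with $\min\emptyset=\infty$. Then (3) holds if and only if $\sum_{k\ge0}\sqrt{b^k/n_k}<\infty$.*

*Proof.* The terms of (3) with $\omega(n)<1$ have a finite sum. For the others, $\sqrt{\omega(n)}$ is within constant factors of $\sum_{k:\,n_k\le n}b^{k/2}$. Exchange the order of summation, and note that $\sum_{n\ge n_k}n^{-3/2}$ is within constant factors of $n_k^{-1/2}$. ∎

**Part 1: impossibility.** The next lemma allows questions of any format. A **respondent** assigns to each question a distribution of answers, and answers successive questions by independent draws. Given respondents $P_0$ and $P_1$, let $P_t=(1-t)P_0+tP_1$, question by question. Write $\Pr_t$ and $\mathbf E_t$ for probability and expectation when $P_t$ is tested.

**Lemma 3.** *Suppose that (3) fails, that $T$ is bounded, and that $\Pr_t(N>n)\le e^{-\omega(n)}$ for all $n\ge1$ and $t\in[0,1]$. If $f(t)=\mathbf E_tT$ vanishes on $[0,t_0]$ for some $t_0\in(0,1)$, then it vanishes on $[0,1]$.*

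*Proof.* Normalize $|T|\le1$ and put $f_n(t)=\mathbf E_t[T\,\mathbf 1\{N\le n\}]$. Then $|f-f_n|\le e^{-\omega(n)}$ on $[0,1]$.

We can generate the answers of $P_t$ by tossing a $t$-coin before each question to decide whether $P_1$ or $P_0$ replies. Conditioning on the first $n$ tosses gives
$$f_n(t)=\sum_{v\in\{0,1\}^n}a_v\,t^{|v|}(1-t)^{n-|v|},$$
where $|v|$ counts the ones, and the numbers $a_v\in[-1,1]$ do not depend on $t$. Since $\omega$ is unbounded, $f$ is a uniform limit of polynomials, and so it is continuous. For complex $z=x+iy$ with $\eta\le x\le1-\eta$, we have $|z|\le x+y^2/(2\eta)$, and similarly for $1-z$. Therefore
$$|f_n(z)|\le(|z|+|1-z|)^n\le\exp(ny^2/\eta).\tag{9}$$

We use the two-constants theorem (Ransford, 1995, Section 4.3) for the disc $|z|<2$ slit along $[-1,0]$. It gives an absolute constant $\gamma\in(0,1)$ with the following property. If a polynomial has modulus at most $M$ on $|z|\le2$ and at most $\varepsilon\le M$ on $[-1,0]$, then it has modulus at most $\varepsilon^\gamma M^{1-\gamma}$ on $[0,1]$.

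Fix $t^*\in(t_0,1)$ and let $\eta=\frac12\min\{t_0,1-t^*\}$. Choose $c\in(0,\eta/2]$ with $4c^2/\eta\le\gamma/2$. Take $b=4/\gamma$, define $n_k$ as in Lemma 2, and put
$$\tau_k=c\,\min\Big\{1,\sqrt{b^k/n_k}\Big\}.$$
Each $n_k$ is finite, and $\sum_k\tau_k=\infty$. We claim that, for $k\ge2$ and $x\in[t_0,t^*]$,
$$|f|\le e^{-b^k}\text{ on }[0,x]\quad\Longrightarrow\quad|f|\le e^{-b^{k-1}}\text{ on }[0,x+\tau_k].\tag{10}$$
Indeed, the hypothesis gives $|f_{n_k}|\le2e^{-b^k}$ on $[x-\tau_k,x]$. The disc of radius $2\tau_k$ around $x$ has real parts in $[\eta,1-\eta]$, and (9) gives $|f_{n_k}|\le e^{\gamma b^k/2}$ there. By the two-constants theorem, $|f_{n_k}|\le2e^{-\gamma b^k/2}=2e^{-2b^{k-1}}$ on $[x,x+\tau_k]$. On that interval, $|f|\le3e^{-2b^{k-1}}\le e^{-b^{k-1}}$, as claimed.

Now fix $k_0\ge1$ and choose $k_1$ with $\tau_{k_0+1}+\dots+\tau_{k_1}>1$. Start at $x=t_0$, where the hypothesis of (10) holds for every $k$. Apply (10) with $k=k_1,k_1-1,\dots$ until the interval contains $t^*$. This happens at the latest when $k=k_0+1$, so $|f(t^*)|\le e^{-b^{k_0}}$. Since $k_0$ is arbitrary, $f(t^*)=0$. Continuity gives $f(1)=0$. ∎

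Suppose now that (3) fails. Take an unbiased test with tail $\omega$ and any subject $g^*$. For each problem, the vectors $u$ with $u\cdot(\ell-\ell')=0$ form a Lebesgue null set. By Fubini's theorem, we can choose a utility vector $u$ such that, when $g^*$ is tested, almost surely no problem posed has $u\cdot(\ell-\ell')=0$. Define
$$g_0(\ell,\ell')=\operatorname{sign}\big(u\cdot(\ell-\ell')\big),\qquad g_1=g^*\,\mathbf 1\{g_0\ne0\}.$$
For $t\le1/3$, the mixture $(1-t)g_0+tg_1$ has the sign of $g_0$, so it is an EU subject. By Lemma 3, the expected score of $g_1$ is zero. By the choice of $u$, it equals the expected score of $g^*$.

Remark 2 follows in the same way. Let $P_0$ be an error-free expected utility maximizer and let $P_1$ be arbitrary. For $t\le1/3$, every valuation reported by $P_t$ has the correct median.

**Part 2: construction.** The next lemma combines the classical construction of bump functions by infinite convolution (see Ingham, 1934) with a Poisson estimator of an exponential (see Beskos, Papaspiliopoulos, Roberts and Fearnhead, 2006).

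**Lemma 4.** *Suppose that (3) holds and $\omega(n)\ge\sqrt n$. There are a constant $M_0$ and a continuous distribution function $\varphi$, with $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi>0$ on $(0,\infty)$, for which the following is true. For each $\delta\in(0,1]$, there is a randomized procedure that first draws $N$, then observes $N$ independent signs with unknown mean $g\in[-1,1]$, and reports $W$, where*
$$|W|\le M_0,\qquad\mathbf EW=\varphi(g/\delta),\qquad\Pr(N>5n/\delta^2)\le M_0\,e^{-\omega(n)}\quad(n\ge1).$$

*Proof.* **Step 1: the function $\varphi$.** Define $n_k$ as in Lemma 2 with $b=2$, and let $\xi_k=\sqrt{2^kn_k}$. Choose $k_0\ge0$ such that
$$8e\sum_{k\ge k_0}\sqrt{2^k/n_k}\le1.$$
In particular, $\xi_k\le n_k$ for $k\ge k_0$. Let $Y$ be a sum of independent random variables, with $2^{k+2}$ summands uniform on $[0,2e/\xi_k]$ for each $k\ge k_0$. Then $0\le Y\le1$, and $Y$ has a continuous distribution function $\varphi$. For $x>0$ we have $\varphi(x)>0$: all but finitely many summands add up to less than $x/2$ for sure, and the remaining ones do so with positive probability.

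Let $\chi(\xi)=\mathbf Ee^{-i\xi Y}$. The characteristic function of a uniform variable on $[0,a]$ has modulus at most $2/(a\xi)$ for $\xi>0$. Hence
$$|\chi(\xi)|\le\Big(\frac{\xi_k}{e\,\xi}\Big)^{2^{k+2}}\qquad(k\ge k_0).\tag{11}$$
Fourier inversion gives
$$\varphi(x)=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}\big[\chi(\xi)e^{i\xi x}\big]\,\frac{d\xi}{\xi}.\tag{12}$$

**Step 2: estimating one frequency.** Divide $(0,\infty)$ into the bands $I_{k_0}=(0,\xi_{k_0}]$ and $I_k=(\xi_{k-1},\xi_k]$ for $k>k_0$. For $\xi\in I_k$, put
$$R_k=n_k/\delta^2,\qquad\theta(\xi)=\arcsin(\delta\xi/n_k),\qquad\kappa(\xi)=\exp\big(R_k(1-\cos\theta(\xi))\big).$$
Since $1-\cos\theta\le\sin^2\theta$ on $[0,\pi/2]$,
$$1\le\kappa(\xi)\le\exp(\xi^2/n_k)\le\exp(2^k).\tag{13}$$
Let $S_k$ be the sum of a Poisson number of the signs, where the Poisson mean is $R_k$. Then $\mathbf Ee^{i\theta S_k}=\exp\big(R_k(\cos\theta+ig\sin\theta-1)\big)$, and so
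$$\mathbf E\big[\kappa(\xi)\,e^{i\theta(\xi)S_k}\big]=e^{i\xi g/\delta}.\tag{14}$$

**Step 3: the lowest band.** Observe $S_{k_0}$ and put
$$W_0=\frac1\pi\int_{I_{k_0}}\operatorname{Im}\big[\chi(\xi)\kappa(\xi)e^{i\theta(\xi)S_{k_0}}\big]\,\frac{d\xi}{\xi}.$$
By (13) and $|\chi(\xi)-1|\le\xi$, we have $|\chi\kappa-1|\le c\,\xi$ on this band, with $c$ independent of $\delta$. So, up to a uniformly bounded term, $\pi W_0$ equals
$$\int_{I_{k_0}}\sin\big(\theta(\xi)S_{k_0}\big)\frac{d\xi}\xi=\int_0^{\theta(\xi_{k_0})}\sin(\theta S_{k_0})\cot\theta\,d\theta.$$
This is bounded by an absolute constant, because $\cot\theta-1/\theta$ is bounded on $(0,\pi/2]$ and the sine integral is bounded. Thus $W_0$ is bounded uniformly in $\delta$. The integrand defining $W_0$ has modulus at most a constant times $1+|S_{k_0}|$, so Fubini's theorem applies. By (14), $\mathbf EW_0$ is the contribution of $I_{k_0}$ to (12) at $x=g/\delta$.

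**Step 4: the other bands.** On $(\xi_{k_0},\infty)$, let $\nu(\xi)=|\chi(\xi)|\,\kappa(\xi)/(\pi\xi)$. For $k>k_0$, inequality (11) with index $k-1$ and inequality (13) give
$$\int_{I_k}\nu\ \le\ e^{2^k}e^{-2^{k+1}}\int_{\xi_{k-1}}^\infty\Big(\frac{\xi_{k-1}}\xi\Big)^{2^{k+1}}\frac{d\xi}{\xi}\ \le\ e^{-2^k}.\tag{15}$$
So $\nu$ has total mass less than one. Draw $\xi$ with density $\nu$. With the remaining probability, draw nothing and set $W_1=0$. If $\xi\in I_k$, observe $S_k$ using fresh signs, and set
$$W_1=\sin\big(\theta(\xi)S_k+\arg\chi(\xi)\big).$$
By (14), $\mathbf EW_1$ is the contribution of $(\xi_{k_0},\infty)$ to (12) at $x=g/\delta$. Therefore $W=\frac12+W_0+W_1$ is uniformly bounded and has mean $\varphi(g/\delta)$. The frequency and both Poisson counts can be drawn in advance.

**Step 5: the tail.** Let $n\ge n_{k_0}$. A band with $n_k>n$ has $2^k>\omega(n)$. By (15), the probability of drawing such a band is at most $2e^{-\omega(n)}$. Conditional on any other outcome of the draw, $N$ is Poisson with mean at most $2n/\delta^2$. Markov's inequality for $e^N$ bounds the conditional probability that $N>5n/\delta^2$ by $\exp\big((2(e-1)-5)n/\delta^2\big)\le e^{-n}$.

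Finally, $\sqrt{\omega(n)/n}\le\sum_{j\ge n}\sqrt{\omega(j)}\,j^{-3/2}\to0$, so $\omega(n)\le n$ for large $n$. The tail bound thus holds with constant $3$ for all $n$ beyond a threshold that does not depend on $\delta$. Enlarging $M_0$ covers the remaining $n$. ∎

Suppose that (3) holds. It then also holds for $\tilde\omega(n)=\max\{\omega(20n),\sqrt n\}$. Apply Lemma 4 to $\tilde\omega$ with $\delta=1$.

Enumerate the list in Lemma 1 as $(q_j,q_j')$, $j\ge1$, and draw $j$ with probability $2^{-j}$. Run the procedure on the answers to $q_j$, obtaining $W$. Run it independently on the negatives of the answers to $q_j'$, obtaining $W'$. The score $T=WW'$ has mean
$$\mathbf E_\rho T=\sum_j2^{-j}\,\varphi\big(g(q_j)\big)\,\varphi\big(-g(q_j')\big).$$
By Lemma 1, this is zero for EU subjects and positive for violators.

For $n\ge10$, put $n'=\lfloor n/10\rfloor$, so that $10n'\le n\le20n'$. The total length satisfies $\Pr(N>n)\le2M_0e^{-\tilde\omega(n')}\le2M_0e^{-\omega(n)}$. Hence $\Pr(N>n)\le M_1e^{-\omega(n)}$ for all $n\ge1$ and some $M_1\ge1$. Run this test with probability $1/M_1$, and otherwise ask nothing and report zero. The resulting test is exact and has tail $\omega$. ∎

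### 6.6. Proof of Corollary 1

If (3) holds, take an exact test with tail $\omega$, normalized so that $|T|\le1$. For each subject, toss a coin that lands heads with probability $(1+T)/2$. The number of heads is binomial. Its success probability is $1/2$ in an EU population and exceeds $1/2$ in every other. The randomized one-sided binomial test has the stated properties.

Suppose that (3) fails. Every EU population is a limit of populations obtained by adding a small share of violators. By continuity in that share, the rule rejects with probability exactly $\alpha$ in every EU population.

We may average the rule over permutations of the subjects. Let $\beta(\rho_1,\dots,\rho_m)$ be its rejection probability when these subjects are drawn, a symmetric function. If the $\rho_i$ are EU subjects, then for all nonnegative weights $\mu_1,\dots,\mu_m$,
$$\sum_{i_1,\dots,i_m}\mu_{i_1}\cdots\mu_{i_m}\,\big[\beta(\rho_{i_1},\dots,\rho_{i_m})-\alpha\big]=0.$$
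The coefficient of $\mu_1\cdots\mu_m$ shows that $\beta(\rho_1,\dots,\rho_m)=\alpha$.

If we fix all subjects but one and simulate their answers, the indicator of rejection minus $\alpha$ is the score of a test with tail $\omega$. Apply the last statement of Theorem 4 to each of the $m$ arguments in turn. It follows that $\beta=\alpha$ for arbitrary subjects. ∎

### 6.7. Proof of Theorem 5

Apply Lemma 4 with $\omega(n)=\sqrt n$, independently to the problems $(A,B)$ and $(D,C)$. Let $T$ be the product of the two reports. Then $|T|\le M_0^2$ and
$$\mathbf E_\rho T=\varphi\big(g(A,B)/\delta\big)\,\varphi\big(g(D,C)/\delta\big),$$
which gives (4). Summing the tail bound gives $\mathbf E_\rho N\le10\,\delta^{-2}\big(1+M_0\sum_{n\ge1}e^{-\sqrt n}\big)$.

For the converse, take $V$ as in (5), with $u(y)=1$ and $\eta$ small. Choose $u(x)$ near $p$ so that $0<V(A)-V(B)<\eta(1-r)(1-p^2)$. By (6), $V(D)>V(C)$. Consider the subjects
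$$g_0(\ell,\ell')=\delta\operatorname{sign}\big(u\cdot(\ell-\ell')\big),\qquad g_1(\ell,\ell')=\delta\operatorname{sign}\big(V(\ell)-V(\ell')\big).$$
The first is an EU subject and the second reverses with margin $\delta$. By (4), their expected scores are $0$ and $1$.

On any problem, the Kullback–Leibler divergence of the first subject's answer from the second's is at most the chi-square divergence $(g_0-g_1)^2/(1-g_1^2)$, which is at most $6\delta^2$. By the chain rule, the divergence between the two complete records is at most $6\delta^2\,\mathbf E_0N$, where $\mathbf E_0$ refers to $g_0$. By Pinsker's inequality, their total variation distance is at most $\sqrt{3\delta^2\,\mathbf E_0N}$. Hence $1\le2M'\sqrt{3\delta^2\,\mathbf E_0N}$, which is the stated bound. ∎
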